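# Degree statistics of dynamically rewired small world networks beyond replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small world networks whose short-cuts evolve slowly in response to the Ising spins they connect, at a ratio $n$ of spin to graph temperature. A replica symmetric calculation has suggested that their degree distribution stays close to Poisson. We prove a quantitative version of this for every real $n>0$ and all couplings, with no replica ansatz. The distribution is a mixture of two Poisson laws times a function of the degree that varies by at most a factor $2^{|n-1|}$. For $n>1$ it is Poisson in the paramagnetic phase and strictly overdispersed in every ordered phase. For unbiased bonds and $n<1$ it is strictly underdispersed throughout the spin-glass phase. For unbiased bonds and $n\le2$, $n\neq1$, we also obtain a spectral representation and locate the transition exactly.

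## I. Introduction

A few long-range short-cuts are enough to bring all sites of a lattice within a short distance of each other [1]. In real networks such links are seldom permanent, and their evolution can leave a clear mark on the architecture, the best known example being the hubs produced by preferential attachment [2]. What architecture emerges if the links respond instead to the state of the nodes they connect? Can one tell from the degrees alone whether the nodes have ordered? These questions become tractable when fast spins and slow links are held at different temperatures. The network is then weighted by a real power $n$ of the spin partition function [3,4].

Hatchett, Skantzos and Nikoletopoulos [5] applied this construction to a ring with mobile $\pm J$ short-cuts. Within replica symmetry they derived bifurcation lines and an expression for the degree distribution. They found the latter to be Poisson in the paramagnetic and the fully aligned states. In between, they observed numerically that it remains close to Poisson, but they had no analytic control of the difference. Moreover, as they note, replica symmetry may fail for $n<1$.

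The closest rigorous work concerns the annealed ferromagnet ($n=1$, no ring), where the degrees are mixed Poisson [6,7]. Real moments of the partition function are understood in the fully connected model [8], and the quenched free energy of diluted spin glasses has recently been identified [9,10]. These results do not give the structure of the adapted graph.

Here we treat the degree distribution of the model of [5] rigorously, in a way that does not depend on whether replica symmetry is broken. We bound its deviation from a mixture of two Poisson laws uniformly in temperature, connectivity and bond disorder. We then show that the deviations from Poisson statistics have a definite sign, which in the unbiased spin glass changes at $n=1$. The main tool is a cavity functional that factorizes over independent perturbations, obtained from a fixed point theorem.

Section II defines the model and Section III constructs the functional. Section IV introduces the observables and derives the general bound (Theorem 1). Section V treats the deviations, first for $n>1$ (Theorem 2) and then for unbiased bonds (Theorem 3), and ends with the exact phase boundary (Theorem 4).

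## II. Model description

We place $N$ Ising spins on a ring with coupling $J_0$. Each pair $i<j$ may in addition be joined by a short-cut of strength $J\tau_{ij}$, with $\tau_{ij}=\pm1$. The spins equilibrate at inverse temperature $\beta$, with partition function $Z_f$. The network equilibrates at inverse temperature $n\beta$, and its probability is proportional to [5]
$$
Z_f^{\,n}\prod_{\text{short-cuts}}\frac cN\,\frac{e^{K_p\tau_{ij}}}{2\cosh K_p}. \tag{1}
$$
The parameters $n,c,\beta,J>0$ and $J_0,K_p$ are arbitrary. We call the bonds *unbiased* if $K_p=0$. Put
$$
\theta=\tanh\beta J,\qquad \theta_0=\tanh\beta J_0,\qquad c_0=c\cosh^n\beta J,
$$
$$
Z=2^{-N}\sum_{\sigma}\prod_i(1+\theta_0\sigma_i\sigma_{i+1})\prod_{\text{short-cuts}}(1+\tau_{ij}\theta\sigma_i\sigma_j). \tag{2}
$$
Let $\mathsf E$ be the average in which pairs are linked independently with odds $c_0/N$, and signs are independent with mean $\tanh K_p$. The law (1) is then $\mathbb P_N(A)=\mathsf E[Z^n1_A]/\mathsf E Z^n$. Brackets $\langle\cdot\rangle$ denote Gibbs averages over spins, and $C$ denotes constants independent of $N$.

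Adding or removing one bond changes every Boltzmann weight by a factor between $1/C$ and $C$. Given all other links, a pair is therefore linked with probability at most $C/N$, so the short-cuts are stochastically dominated by a sparse Erdős–Rényi graph. This supplies the uniform integrability used below.

The degree of a site is its number of short-cuts, and $\hat\Xi(k)$ is the fraction of sites of degree $k$. To allow for phase coexistence, we call a distribution $\Xi$ an *equilibrium degree law* if
$$
\limsup_{N\to\infty}\frac1N\ln\mathbb P_N\big(\|\hat\Xi-\Xi\|_1<\delta\big)=0\quad\text{for all }\delta>0. \tag{3}
$$
Laws of bounded mean form a compact set, and a sufficiently large mean degree is exponentially unlikely. Hence equilibrium laws exist, and $\hat\Xi$ lies within any given distance of the set of them except with exponentially small probability. If there is only one, it is the degree distribution of [5].

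Fix an equilibrium law $\Xi$, with mean $\bar c$ and variance $\mathrm{Var}(k)$. Along a subsequence there are $\delta_N\to0$, with $\delta_N\ge N^{-1/2}$, such that $\mathbb P_N(\|\hat\Xi-\Xi\|_1<\delta_N)\ge e^{-\delta_NN}$. We select the corresponding *phase* by the weight
$$
\Phi=e^{-N\sqrt{\delta_N}\,\|\hat\Xi-\Xi\|_1},\qquad \mathbb E_\Phi[\,\cdot\,]=\frac{\mathsf E[\Phi Z^n\,\cdot\,]}{\mathsf E[\Phi Z^n]}. \tag{4}
$$
Under $\mathbb E_\Phi$ the event $\|\hat\Xi-\Xi\|_1>\delta$ has probability at most $\exp(2\delta_NN-\delta N\sqrt{\delta_N})$, which vanishes faster than any power of $N$. A bounded number of changes to the graph alters $\Phi$ by a factor $1+o(1)$. If $\Xi$ is unique one may simply take $\Phi=1$.

All limits $N\to\infty$ involving $\Phi$ are taken along a fixed free ultrafilter on this subsequence, so that bounded sequences converge.

## III. The cavity functional

### A. Local perturbations

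In this section we replace the ring by a random backbone. Every site gets two half-bonds, and these are paired uniformly at random. The number $\mathcal K$ of cycles is a sum of independent Bernoulli variables with means $1/(2j-1)$, $j\le N$, so $\mathsf Ee^{\pm C\mathcal K}$ lies between two powers of $N$. Changing $O(\mathcal K)$ bonds restores a ring, and the law of the short-cuts is invariant under relabelling. Thus $\mathsf E[f(\hat\Xi)Z^n]$ changes by at most a power of $N$ for any $f\ge0$, and we still have $\hat\Xi\to\Xi$ under (4).

If $K_p=0$, the same argument and a gauge transformation along the opened cycles allow us to give the backbone bonds independent symmetric signs. We do so in that case.

A *patch* $U$ is a random nonnegative function of finitely many spins. It has finitely many possible outcomes, at least one of them strictly positive. Each argument is designated as a *site port* or a *bond port*, and the order of the arguments is immaterial. A patch is *even* if it has an even number of bond ports.

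To attach an even patch we assign independent uniform sites to its site ports and distinct uniform half-bonds to its bond ports. We pair the remaining half-bonds uniformly and multiply the Boltzmann weight by $U$. Equivalently, the bond ports receive the ends of randomly cut backbone bonds. Let $Z_U$ be the resulting partition function, and put
$$
\mathcal N_0(U)=\lim\frac{\mathsf E[\Phi Z_U^{\,n}]}{\mathsf E[\Phi Z^n]}.
$$
We write $U\sqcup U'$ for the product of independent copies with separate ports. Attaching $U$ changes a bounded number of factors, so for every even $U'$
$$
C_U^{-1}\,\mathcal N_0(U')\le\mathcal N_0(U\sqcup U')\le C_U\,\mathcal N_0(U'). \tag{5}
$$

A *rooted patch* $V=(V_s)_{s=\pm1}$ depends also on a new spin $s$. Summing out this spin gives $[V]=\frac12(V_++V_-)$. The product $(VV')_s=V_sV'_s$ joins independent copies at their root. The rooted patches for a short-cut and a backbone bond are
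$$
L_s=1+\tau\theta s\sigma,\qquad B_s=1+\theta_0s\eta,
$$
where $\sigma$ is a site port and $\eta$ a bond port. If $K_p=0$, then $\theta_0$ carries a random sign. A new site of degree $k$ is the patch $S_k=[B^2L^k]$, for which (5) holds with constant $C^{k+1}$.

### B. Self-consistent equations

Consider the system on $N+1$ sites, with odds $c_0/N$, weight $\Phi$ and an even patch $U$ attached. Up to events of relative weight $O(1/N)$, the last site has two backbone bonds to other sites and carries no port of $U$. Its $k$ short-cuts have a priori weight $\binom Nk(c_0/N)^k\to c_0^k/k!$.

By dominated convergence $\hat\Xi$ still tends to $\Xi$ in this system. By symmetry among the sites, the degree law of the last site is the mean of $\hat\Xi$. Hence
$$
\frac{c_0^k}{k!}\,\mathcal N_0(S_k\sqcup U)=\Xi(k)\sum_j\frac{c_0^j}{j!}\,\mathcal N_0(S_j\sqcup U). \tag{6}
$$
With $U$ absent, the argument applies equally to the original ring, the new site being inserted into a random ring bond.

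By the same symmetry we may condition a chosen bond port $\eta$ of $U$ to sit on the last site, without changing $\mathsf E[\Phi Z_U^n]$. That site then has only one further backbone bond. With $U^{(j)}=\frac12\sum_sU|_{\eta=s}\,(BL^j)_s$ we obtain
$$
\sum_j\frac{c_0^j}{j!}\,\mathcal N_0(U^{(j)})=\sum_j\frac{c_0^j}{j!}\,\mathcal N_0(S_j\sqcup U). \tag{7}
$$

### C. Factorization

The functional $\mathcal N_0$ need not factorize over $\sqcup$. We now replace it by one that does. The idea is related to stochastic stability [11], and the argument is the classical one for a common eigenvector of commuting positive operators [12].

Let $\mathcal C$ be the closed convex hull, under pointwise convergence, of the functionals $\mathcal N_0(\,\cdot\sqcup U')/\mathcal N_0(U')$. By (5) it is compact, and every map
$$
T_U:\ \mathcal N\mapsto\mathcal N(\,\cdot\sqcup U)/\mathcal N(U)
$$
sends it continuously into itself. By Zorn's lemma there is a minimal nonempty closed convex subset $\mathcal C_0$ invariant under all $T_U$.

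Fix $U$. The Schauder–Tychonoff theorem gives a fixed point of $T_U$ in $\mathcal C_0$, that is, a solution of $\mathcal N(\,\cdot\sqcup U)=x\,\mathcal N$ for some number $x$. The solutions in $\mathcal C_0$ with this same $x$ form a closed convex set. This set is invariant because $\sqcup$ is commutative and associative, so it is all of $\mathcal C_0$. Evaluating at the empty patch gives $x=\mathcal N(U)$. Every $\mathcal N\in\mathcal C_0$ therefore satisfies
$$
\mathcal N(U\sqcup U')=\mathcal N(U)\,\mathcal N(U'). \tag{8}
$$
We fix one such $\mathcal N$. For odd patches we set $\mathcal N(U)=\mathcal N(U\sqcup U)^{1/2}$, after which (8) holds for all patches.

By construction, *any linear equality or inequality among the values $\mathcal N_0(U_i\sqcup U')$ that holds for every even $U'$ also holds among the $\mathcal N(U_i)$.* This includes (6) and (7), whose series converge uniformly on $\mathcal C$ by (5). In particular
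$$
\Xi(k)\propto\frac{c_0^k}{k!}\,a_k,\qquad a_k=\mathcal N(S_k). \tag{9}
$$

## IV. Observables

### A. Spin system observables

On the original ring we measure order by
$$
\varrho=\lim\mathbb E_\Phi\overline{\langle\sigma_i\sigma_j\rangle^2}=\lim\mathbb E_\Phi\langle R^2\rangle .
$$
The bar averages over independent uniform sites and over any new signs $\tau$, and $R=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ is the overlap of two replicas. We call the phase *paramagnetic* if $\varrho=0$ and *ordered* otherwise. The latter covers both ferromagnets and spin glasses.

For a function $f$ of the spins and $k\ge1$,
$$
\overline{\langle f\sigma_{j_1}\cdots\sigma_{j_k}\rangle^2}=\langle f(\sigma^1)f(\sigma^2)R^k\rangle\le\|f\|_\infty^2\langle R^2\rangle^{1/2}.
$$
If $\varrho=0$, every term containing a short-cut therefore vanishes in the expansion of $Z_{S_k}/Z=\langle S_k/(1+\theta_0\eta\eta')\rangle$. By the ring version of (6), *a paramagnetic phase has Poisson degrees with mean $c_0$*, as found in [5].

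Comparing networks with and without a given short-cut gives
$$
\bar c=c_0\lim\mathbb E_\Phi\overline{(1+\tau\theta\langle\sigma_i\sigma_j\rangle)^n}.
$$
For $0<n\le2$, $n\neq1$, all coefficients $\binom n{2l}$ with $l\ge1$ either vanish or have the sign $\epsilon=\mathrm{sgn}(n-1)$. Thus on $[-1,1]$
$$
\frac{(1+x)^n+(1-x)^n}2=1+\epsilon h(x),\qquad h(x)=\sum_{l\ge1}\Big|\binom n{2l}\Big|\,x^{2l}. \tag{10}
$$
Since $h(x)$ lies between two positive multiples of $x^2$, unbiased bonds satisfy
$$
C^{-1}\varrho\le\epsilon(\bar c-c_0)\le C\varrho \tag{11}
$$
in this range of $n$.

### B. Connectivity system observables

We return to arbitrary $n$ and $K_p$. Write $S_k=\frac12(A_++A_-)$ with $A_s=(B^2L^k)_s$. Once the new spin is fixed, its bonds are independent perturbations of the rest of the system. So (8) gives
$$
\mathcal N(A_s)=w_sb_s^k,\qquad w_s=\mathcal N(B_s)^2,\qquad b_s=\mathcal N(L_s).
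$$
The partition function is linear in the patch. For $x,y>0$ the ratio $(x+y)^n/(x^n+y^n)$ lies between $1$ and $2^{n-1}$. The resulting inequalities are linear and pass to $\mathcal N$, so that
$$
a_k=2^{-n}D_k\,(w_+b_+^k+w_-b_-^k),\qquad D_k\text{ between }1\text{ and }2^{n-1}. \tag{12}
$$

Suppose the density of one law with respect to another varies by at most a factor $\rho$. A set of mass $p$ under the second then has mass at most $\rho p/(1-p+\rho p)$ under the first. Maximizing the difference over $p$ bounds their total variation distance by $(\sqrt\rho-1)/(\sqrt\rho+1)$. With $\lambda_\pm=c_0b_\pm$ we have proved the following.

**Theorem 1.** *For every $n>0$ and all values of the other parameters, each equilibrium degree law has the form*
$$
\Xi(k)\propto D_k\,\frac{w_+\lambda_+^k+w_-\lambda_-^k}{k!},
$$
*with $w_\pm,\lambda_\pm>0$ and $D_k$ between $1$ and $2^{n-1}$ for all $k$. Its total variation distance from a mixture of two Poisson laws is at most*
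$$
\tanh\!\Big(\frac{|n-1|\ln2}{4}\Big).
$$
*For unbiased bonds $\lambda_+=\lambda_-$, and the mixture is a single Poisson law.*

At $n=1/2$, the value used for the degree distribution displayed in [5], the bound is below $0.087$. At $n=1$ the law is exactly mixed Poisson, in agreement with [6].

## V. Deviations from Poisson statistics

### A. Replica dimension above one

Let $n>1$, with $K_p$ arbitrary. Here we work on the original ring, where the ratios $a_{k+1}/a_k$ are the same because they are fixed by $\Xi$. Attach $S_k$ and keep its spin $s$ unsummed. Let $\langle\cdot\rangle_k$ be the Gibbs average, and $\mathbb E_k$ the disorder average with weight $\Phi Z_{S_k}^n$.

Two further short-cuts $\psi=1+\tau\theta s\sigma_j$ and $\psi'=1+\tau'\theta s\sigma_{j'}$ multiply the partition function by
$$
\langle\psi\psi'\rangle_k=P+\tau\tau'\theta^2G_{jj'},\qquad P=\langle\psi\rangle_k\langle\psi'\rangle_k,
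$$
where $G$ is the covariance matrix of the variables $s\sigma_j$. Since $x^n$ is strongly convex on $[(1-\theta)^2,(1+\theta)^2]$, there is $\kappa>0$ such that
$$
\langle\psi\psi'\rangle_k^n\ge P^n+n\theta^2P^{n-1}\tau\tau'G_{jj'}+\kappa\,G_{jj'}^2 .
$$
We average over $j,j',\tau,\tau'$. The first term becomes the square of $\overline{\langle\psi\rangle_k^n}$. The second becomes a quadratic form in the positive semidefinite matrix $G$, and is nonnegative. Applying $\mathbb E_k$ and Jensen's inequality gives
$$
\frac{a_{k+2}}{a_k}\ge\Big(\frac{a_{k+1}}{a_k}\Big)^2+\kappa\lim\mathbb E_k\overline{G_{jj'}^2}. \tag{13}
$$

By global spin reversal, $(s\sigma_j)_j$ has the law of $(\sigma_j)_j$ given $s=1$. This law has density at least some $\xi_k>0$ with respect to the Gibbs measure without the new site. The latter has covariance matrix $G^0_{jj'}=\langle\sigma_j\sigma_{j'}\rangle$. A variance is a minimal mean square deviation, so $G-\xi_kG^0$ is positive semidefinite, and therefore $\operatorname{tr}G^2\ge\xi_k^2\operatorname{tr}(G^0)^2$. The density of $\mathbb E_k$ with respect to $\mathbb E_\Phi$ is also bounded below. The last term of (13) is thus positive whenever $\varrho>0$.

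It follows that the rates
$$
r_k=\frac{(k+1)\,\Xi(k+1)}{\Xi(k)}=c_0\frac{a_{k+1}}{a_k}
$$
increase strictly in an ordered phase. By Theorem 1 their limit is $\lambda=\max\lambda_\pm$. Under $\Xi$, the mean of $r_k$ is $\bar c$, and the mean of $kr_k$ is that of $k(k-1)$. Hence $\mathrm{Var}(k)-\bar c=\mathrm{Cov}(k,r_k)>0$.

Monotonicity also controls the distance from a single Poisson law $\pi_\lambda$. Put $\Psi(z)=\ln\sum_k\Xi(k)z^k-\lambda z$. Then $\Psi'(z)$ is the mean of $r_k-\lambda$ under the law proportional to $\Xi(k)z^k$, so $\Psi$ is convex.

The ratios $w_\mp/w_\pm$ are at most $e^{4n\beta|J_0|}$. By (12), $k!\,\Xi(k)/\lambda^k$ therefore varies by at most a factor $2^ne^{4n\beta|J_0|}$. So does its Poisson average $e^{\Psi(z)}$, which gives
$$
\lambda-\bar c=-\Psi'(1)\le\Psi(0)-\Psi(1)\le n(\ln2+4\beta|J_0|).
$$
For every set $A$ there is a function $f$ with $|f|\le\lambda^{-1/2}$ and $\lambda f(k+1)-kf(k)=1_A(k)-\pi_\lambda(A)$ [13, Lemma 1.1.1]. The mean of the left side under $\Xi$ equals that of $(\lambda-r_k)f(k+1)$, whose modulus is at most $(\lambda-\bar c)/\sqrt\lambda$. We conclude:

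**Theorem 2.** *Let $n>1$, with all other parameters arbitrary. An equilibrium degree law is Poisson if and only if its phase is paramagnetic. In every ordered phase $r_k$ increases strictly to a finite limit $\lambda$, and $\mathrm{Var}(k)>\bar c$. In all phases the total variation distance from $\pi_\lambda$ is at most $n(\ln2+4\beta|J_0|)/\sqrt{\bar c}$.*

### B. Unbiased bonds

Now let $K_p=0$ and $0<n\le2$, $n\neq1$. Besides $B$ and $L$ we use a frozen spin $F_s=1+\tau s$, which has no ports. Products of these rooted patches are symmetric in law under $s\to-s$. For two such products define $z$, $K$ and $Q$ by
$$
z(V)=\mathcal N([V]),\qquad \frac{\mathcal N([VV'])}{z(V)z(V')}=K(V,V')=1+\epsilon Q(V,V').
$$

We claim that *$Q$ is positive semidefinite.* Take finitely many types $V$ with real coefficients $y_V$. Let $U$ be the union of $p$ copies of each $[V]$, with $p$ even. Label the copies by $a$, with root spins $s_a$, and let $y_a$ be the coefficient of the type of $a$.

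Merging the roots of two copies produces a patch $U_{ab}$, and multiplies the partition function by $1+\langle s_as_b\rangle$. Reversing the root of copy $b$ preserves the disorder law and $Z_U$, and changes the sign of $\langle s_as_b\rangle$. We may therefore replace the $n$th power of this factor by $1+\epsilon h(\langle s_as_b\rangle)$. By (10) and the Schur product theorem, the matrix $h(\langle s_as_b\rangle)$ is positive semidefinite. All this holds in the presence of any other patch, so
$$
\epsilon\sum_{a\ne b}y_ay_b\,\big[\mathcal N(U_{ab})-\mathcal N(U)\big]+h(1)\sum_ay_a^2\,\mathcal N(U)\ge0 .
$$
By (8), $\mathcal N(U_{ab})/\mathcal N(U)=1+\epsilon Q$, evaluated at the types of $a$ and $b$. Dividing by $p^2\mathcal N(U)$ and letting $p\to\infty$ proves the claim.

The positivity of $h(\langle s_as_b\rangle)$ is the mechanism behind interpolation bounds for diluted models [14,15]. Combining such positivity with factorization is reminiscent of [16]. For $n<1$ the kernel $K$ has Lorentzian signature, like those studied in [17].

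We apply the claim to $V_j=BL^j$, which is half of a site. Write $z_j=z(V_j)$, $b=b_\pm$ and $v=\mathcal N(B_\pm)$. Extend $K$ bilinearly, and put
$$
X=\sum_jy_j\frac{z_j}{vb^j}V_j,\qquad Y=\sum_jy_j .
$$
We have $[V_iV_j]=S_{i+j}$ and $\mathcal N([V_jF])=vb^j$. Hence, by (12),
$$
K(X,X)=2^{1-n}\sum_{ij}y_iy_jD_{i+j},\qquad K(X,F)=Y,\qquad K(F,F)=2^{n-1}.
$$
If $n>1$, then $K$ is positive semidefinite, and Cauchy–Schwarz gives $K(X,X)\ge2^{1-n}Y^2$. If $n<1$, let $m$ be the sum of the coefficients of $X$. Then $K(X-mF,X-mF)\le0$, so
$$
K(X,X)\le2mY-2^{n-1}m^2\le2^{1-n}Y^2 .
$$

In both cases the Hankel matrix $\epsilon(D_{i+j}-1)$ is positive semidefinite. By Hamburger's theorem, $\epsilon(D_k-1)$ is the moment sequence of a positive measure $\nu$. The sequence is bounded, so $\nu$ is supported in $[-1,1]$. With $\lambda=c_0b$ we obtain
$$
\Xi(k)\propto\frac{\lambda^k}{k!}\Big[1+\epsilon\int_{-1}^1x^k\,\nu(dx)\Big],\qquad \nu([-1,1])\le|2^{n-1}-1|. \tag{14}
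$$

Put $t=\lambda(1-x)\ge0$ and $m_i=\int t^ie^{-t}\nu(dx)$. The generating function of (14) is proportional to $e^{\lambda z}[1+\epsilon\int e^{-zt}\nu(dx)]$. Its second logarithmic derivative at $z=1$ gives
$$
\mathrm{Var}(k)-\bar c=\frac{\epsilon m_2}{1+\epsilon m_0}-\Big(\frac{m_1}{1+\epsilon m_0}\Big)^2. \tag{15}
$$
The mass of $\nu$ divided by $1+\epsilon m_0$ is at most $\Delta=2^{|n-1|}-1\le1$. Since $t^2e^{-t}\le4e^{-2}$ and $te^{-t}\le e^{-1}$, the modulus of (15) is at most $e^{-2}\Delta(4+\Delta)$. For $n<1$, (15) is strictly negative unless $\nu$ is concentrated at $x=1$, in which case $\Xi$ is Poisson.

It remains to show, for $n<1$, that a Poisson law forces paramagnetism. If $\Xi$ is Poisson, then $D_k$ is geometric. Being bounded above and away from zero, it is constant, and $\bar c=c_0b$. Thus
$$
1-Q(V_i,V_j)=u_iu_j,\qquad u_j=\sqrt{a_0}\,b^j/z_j .
$$
Positivity of $Q$ on $V_i-V_j$ forces $u_i=u_j$. All $Q(V_i,V_j)$ therefore equal the same number $q=Q(B,B)\ge0$.

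Now apply (7) to both ports of $[B^2]=1+\tau\theta_0^2\eta\eta'$, and to both ports of $[B]\sqcup[B]=1$. Using (8) and taking the ratio of the two identities, we find
$$
1-q=\sum_{ij}p_ip_j\frac{\mathcal N(W_{ij})}{z_iz_j},\qquad W_{ij}=\frac14\sum_{s,s'}(V_i)_s(V_j)_{s'}(1+\tau\theta_0^2ss'),
$$
where $p_j\propto c_0^jz_j/j!$ are probabilities. The inequality $h(\theta_0^2x)\le\theta_0^4h(x)$ gives
$$
z_iz_j-\mathcal N(W_{ij})\le\theta_0^4\big[z_iz_j-\mathcal N([V_iV_j])\big]=\theta_0^4\,z_iz_j\,q .
$$
So $q\le\theta_0^4q$, and $q=0$.

By Cauchy–Schwarz, $Q(B,V)=0$ for every $V$. Since $[L]=1$, we obtain $z_1=z_0z(L)=z_0$, and then $a_1=z_0z_1=z_0^2=a_0$. Hence $b=1$ and $\bar c=c_0$, and (11) gives $\varrho=0$. Together with Theorem 2 this proves:

**Theorem 3.** *For unbiased bonds and $0<n\le2$, $n\ne1$, every equilibrium degree law has the form (14), and*
$$
|\mathrm{Var}(k)-\bar c|\le e^{-2}\Delta(4+\Delta)<0.68,
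$$
*however large $\bar c$ is. The law is Poisson if and only if its phase is paramagnetic. In an ordered phase $\mathrm{Var}(k)-\bar c$ is nonzero and has the sign of $n-1$.*

For $n<1$ the ordered network thus has degrees more regular than any Poisson mixture allows. A Gaussian counterpart of the concavity behind (15) is the convexity theorem of [18], which is formulated for hierarchical order parameters.

As a check, take $n=2$ and $J_0=0$. Given $\omega_i=\sigma_i^1\sigma_i^2$, the links are independent with odds $c_0(1+\theta^2\omega_i\omega_j)/N$, and the overlap solves $R=\tanh(c_0\theta^2R)$. This gives (14), with $\nu$ a unit mass at $x=(1-\theta^2|R|)/(1+\theta^2|R|)$. In the ordered phase the bound on the mass in (14) is therefore attained.

### C. Phase diagram

We keep the assumptions of Theorem 3 and put
$$
\chi=\frac{1+\theta_0^2}{1-\theta_0^2},\qquad \Lambda=c_0\theta^2\chi=c\,\sinh^2(\beta J)\cosh^{n-2}(\beta J)\cosh(2\beta J_0).
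$$
The line $\Lambda=1$ is the spin-glass bifurcation of [5], derived there assuming replica symmetry and the absence of a first-order transition. To show that it is the true boundary we study $A_N=\ln\mathsf EZ^n$ as a function of $c_0$, at fixed $n,\theta,\theta_0$. The interpolation and second moment steps adapt [14,15] to finite $n$, and the last step uses cavity increments as in [19].

*The free energy.* At a cost $O(1)$ in $A_N$ we give the ring bonds symmetric signs. At the same cost we let each ordered pair $(i,j)$, including $i=j$, carry a Poisson number of short-cuts with mean $\Gamma_{ij}/2$, where $\Gamma_{ij}=c_0/N$. Indeed, the original ensemble is recovered by forbidding loops and multiple links. By domination, that event has probability bounded below with or without the weight $Z^n$.

For general $\Gamma$, with $\mathbb E$ the average weighted by $Z^n$,
$$
\frac{\partial A_N}{\partial\Gamma_{ij}}=\frac\epsilon2\,\mathbb E\,h(\theta\langle\sigma_i\sigma_j\rangle). \tag{16}
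$$
Hence $\epsilon A_N$ cannot decrease when a positive semidefinite matrix is added to $\Gamma$. Splitting the sites into two groups, with intensities $c_0/N_1$ and $c_0/N_2$ within the groups and zero between them, is such a change. Therefore $\epsilon A_{N_1+N_2}\le\epsilon A_{N_1}+\epsilon A_{N_2}+C$, and $g=\lim A_N/N$ exists. By (16) the convergence is locally uniform and $\epsilon g$ is nondecreasing in $c_0$.

The function $g+c_0/2$ is convex in $\ln c_0$, because it is the limiting cumulant generating function of the number $M$ of short-cuts, up to a constant. Jensen's inequality gives
$$
\mathsf E[Z^ne^{xM}]\ge\mathsf E[\Phi Z^n]\,e^{x\mathbb E_\Phi M},
$$
and $\mathsf E[\Phi Z^n]=e^{-o(N)}\mathsf EZ^n$. So $\bar c/2$ is a subgradient of this function, for every equilibrium law. In terms of one-sided derivatives,
$$
2c_0\,g'(c_0^-)\le\bar c-c_0\le2c_0\,g'(c_0^+). \tag{17}
$$

*The region $\Lambda\le1$.* We have $\mathsf EZ=1$ and
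$$
\mathsf EZ^2=2^{-N}\sum_\omega\prod_i(1+\theta_0^2\omega_i\omega_{i+1})\,\exp\Big[\frac{c_0\theta^2}{2N}\Big(\sum_i\omega_i\Big)^2\Big].
$$
A Gaussian linearization leaves a chain in a field $y$. Its largest transfer eigenvalue $\zeta(y)$ is even in $y$, has $\zeta(0)=1$, and for $y\ge0$ satisfies
$$
(\ln\zeta)'=\frac{\chi\sinh y}{\sqrt{1+\chi^2\sinh^2y}}\le\chi\tanh y .
$$
Convexity of $\ln\mathsf EZ^n$ in $n$, with the values at $n=0,1,2$, now gives
$$
|g|\le|n-1|\,\chi\max_y\Big[\ln\cosh y-\frac{y^2}{2\Lambda}\Big].
$$
The right side vanishes for $\Lambda\le1$ and is $O((\Lambda-1)^2)$ just above. By (17) and convexity, $\bar c=c_0$ for $\Lambda\le1$, and $\bar c-c_0=O(\Lambda-1)$ as $\Lambda\downarrow1$.

*The region $\Lambda>1$.* Add a site $0$ whose spin is a fixed constant $\mu\in(0,1)$. Equation (16) remains valid. We compare two choices of intensities, unlisted entries being zero:

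- $\Gamma_{ij}=c_0/N$ for $i,j\geq1$, and $\Gamma_{00}=c_0N$;
- $\Gamma_{i0}=\Gamma_{0i}=c_0$ for $i\geq1$.

The first minus the second is positive semidefinite. In the second system we also delete every $\ell$th ring bond. By Jensen's inequality for the sign of each such bond, this cannot increase $\epsilon\,\mathsf EZ^n$. We obtain
$$
\epsilon g\ge\frac\epsilon\ell\ln\mathsf EX^n-\frac{c_0}2h(\theta\mu^2).
$$
Here $X$ is the partition function of a path of $\ell$ spins, each carrying a Poisson($c_0$) number of factors $1+\tau\theta\mu\sigma_i$.

We have $\mathsf EX=1$. Given $k$ factors at sites $i_1,\dots,i_k$,
$$
X-1=(\theta\mu)^2\sum_{l<l'}\tau_l\tau_{l'}\langle\sigma_{i_l}\sigma_{i_{l'}}\rangle+O(C^k\mu^4),
$$
where the brackets refer to the bare path. With $\chi_\ell=\ell^{-1}\sum_{i,j\le\ell}\theta_0^{2|i-j|}$, a second order expansion of $X^n$ gives
$$
\epsilon g\ge\tfrac14|n(n-1)|\,c_0\theta^2\mu^4\,(c_0\theta^2\chi_\ell-1)+O(\mu^6).
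$$
Since $\chi_\ell\to\chi$, we can choose $\ell$ large and then $\mu$ small. This shows that $g\neq0$ whenever $\Lambda>1$.

*Absence of paramagnetic phases for $\Lambda>1$.* Let $c_0$ be a point where $g$ is differentiable. Add open paths of $\ell$ sites to the system one at a time, keeping $\Gamma_{ij}=c_0/N$, until there are $(1+\alpha)N$ sites. The final system differs from a ring by $O(\alpha N/\ell)$ bonds. The total change of $\ln\mathsf EZ^n$ is therefore
$$
N\big[(1+\alpha)g((1+\alpha)c_0)-g(c_0)\big]+O(\alpha N/\ell)+o(N).
$$
Let $\alpha\to0$ so slowly that the last term is $o(\alpha N)$. The change per added site is then $g+c_0g'+O(1/\ell)+o(1)$.

All intermediate systems have the limiting free energy $g$, uniformly near $c_0$. By convexity their derivatives tend to $g'$, and (16) gives $\mathbb E\langle R^2\rangle\le C|g'|+o(1)$ in each of them.

Short-cuts within a new path have probability $O(1/N)$. A new path with spins $s_i$ and $k$ outgoing short-cuts multiplies $Z$ by
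$$
X=\Big\langle\prod_{l\le k}(1+\tau_l\theta s_{i_l}\sigma_{j_l})\Big\rangle .
$$
Averaging over signs and endpoints gives $\overline X=1$ and $\overline{(X-1)^2}\le2^k\langle R^2\rangle$, because odd correlations vanish by spin reversal. Since $(1-\theta)^k\le X\le(1+\theta)^k$, Taylor's theorem gives $|\overline{X^n}-1|\le C^k\langle R^2\rangle$. Comparing with the change per added site, we find for every $\ell$
$$
|g+c_0g'|\le C_\ell\,|g'|+C/\ell, \tag{18}
$$
with constants locally uniform in $c_0$.

Suppose now that, at some value of $c_0$, an equilibrium law has $\bar c=c_0$. By (17) and the monotonicity of $\epsilon g$, one of the one-sided derivatives of $g$ vanishes there. By convexity, $g'\to0$ along points of differentiability approaching from that side. Then (18), with $\ell\to\infty$, gives $g(c_0)=0$, which is impossible for $\Lambda>1$. With (11) and Theorem 3 we arrive at:

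**Theorem 4.** *Let the bonds be unbiased and $0<n\le2$, $n\neq1$. If $\Lambda\le1$, the system is paramagnetic and its only equilibrium degree law is Poisson with mean $c\cosh^n\beta J$. If $\Lambda>1$, every phase is ordered, with $\mathrm{Var}(k)<\bar c$ for $n<1$ and $\mathrm{Var}(k)>\bar c$ for $n>1$. The transition is continuous: $\varrho=O(\Lambda-1)$ as $\Lambda\downarrow1$.*

In particular the paramagnet to spin-glass transition at $n=2$, reported as first order in [5], is continuous for unbiased bonds.

## VI. Conclusions

We have shown that the near-Poisson degree statistics of the dynamically rewired small world do not depend on replica symmetry. Once the spin of a site is fixed, its short-cuts act as independent perturbations and their number is Poisson. Releasing that one spin reweights the degrees by at most a factor $2^{|n-1|}$, whatever the organisation of the other spins.

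The remaining deviation detects spin order. For $n>1$, order produces a preferential attachment whose rate $r_k$ saturates, so that no power law appears. In the unbiased spin glass with $n<1$, order makes the degrees more regular than in a random graph. The value $n=1$ is a true exception, since there Theorem 1 gives a Poisson law for unbiased bonds at every temperature.

Several questions remain open. For biased bonds with $n<1$, the only constraint we have obtained in ordered phases is Theorem 1. We have not located the ferromagnetic transition, or the spin-glass transition for $n>2$. Finally, our method constrains $\lambda_\pm$ and $\nu$ without computing them. Where replica symmetry is broken, their values will presumably require a finite-$n$ version of the hierarchical solution of [9,10].
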